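\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{hky}{The HKY Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\S{\mathcal{S}} \def\C{\mathcal{C}} \def\D{\mathcal{D}}
\def\T{\mathcal{T}} \def\W{\mathcal{W}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}

\begin{document}

\title[Efficient Interdistrict School Choice]{Efficient Interdistrict School Choice:\\ Necessary and Sufficient Conditions on Policy Goals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hafalir, Kojima, and Yenmez showed that an M-convex policy goal can be achieved by a constrained efficient, individually rational, and strategy-proof mechanism. We prove converses to their theorem. Suppose that each district has several schools and that a district-level goal allows every district to enroll every type. Then such mechanisms exist for all capacities and initial matchings if, and only if, the goal ignores types and confines enrollments to an M-convex set. We also give exact conditions for goals on school enrollments, for families of linear constraints, and for arbitrary goals in a program that trades with an outside district. For a single problem, we weaken the M-convexity assumption and show that deciding whether a mechanism exists is NP-hard.
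\end{abstract}

\maketitle

\section{Introduction}

An interdistrict school choice program reassigns students who already have seats. Its organizers often restrict the resulting distribution, for instance to protect district funding or to reduce segregation. They would also like the assignment to be efficient given the restriction, to leave nobody worse off, and to reward truthful reports. We call a mechanism \emph{desirable} if it meets all of these requirements.

\citet{hky18}, henceforth HKY, prove that a desirable mechanism exists whenever the permitted distributions form an M-convex set. They also give an example, with type-specific ceilings on districts, in which none exists. A policymaker whose goal is not M-convex therefore does not know whether some other design would succeed. In this paper, we answer that question for several broad classes of goals. We say that a goal is \emph{implementable} if a desirable mechanism exists for every initial matching that satisfies it.

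Our main result concerns goals stated at the district level (Theorem~\ref{thm:district}). The goal may be any set of distributions, provided that it allows some distribution in which every district enrolls every type. If each district has at least two schools, the goal is implementable for all capacities if, and only if, it ignores types and confines district enrollments to an M-convex set. Thus every such goal that restricts the composition of districts is incompatible with the other requirements at some capacities. This is so even with two types and even if the restriction is mild.

We then consider goals that refer to individual schools. For goals on enrollments, M-convexity is necessary as well as sufficient. When the goal is given by linear inequalities, this holds in every fixed market (Theorem~\ref{thm:enrollment}). For linear constraints that may depend on types, we identify all families that can be imposed with arbitrary bounds: up to normalization, they are the counts of students in sets that form a hierarchy together with the schools (Theorem~\ref{thm:linear}). For a completely arbitrary goal, M-convexity is the exact condition once the program exchanges students with one unregulated district (Theorem~\ref{thm:open}).

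One might hope to go further and find the exact condition for each single problem, with capacities and the initial matching held fixed. This condition is strictly weaker than M-convexity: we extend the theorem of HKY to goals from which certain distributions have been deleted (Theorem~\ref{thm:delete}). However, unless $\mathrm{P}=\mathrm{NP}$, it cannot be checked in polynomial time, even with three students of one type (Theorem~\ref{thm:hard}).

\subsection*{Related Literature}
The theorem of HKY builds on the mechanism of \citet{sty18}. Later work establishes group strategy-proofness \citep{suzuki23}, allows for unmatched students and distributional objectives \citep{hky23}, and accommodates indifferences \citep{kawase26}. All of these results assume M-convexity or a matroidal variant of it. The sufficiency parts of our Theorems~\ref{thm:district}--\ref{thm:open} are applications of the theorem of HKY, and our contribution in those theorems is necessity.

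The closest earlier result is Theorem~5 of \citet{ik25}. In a model where students may be unmatched, they show that if the constraint of one school is not a generalized matroid, and at least two other schools have unit capacities, then no desirable mechanism exists for some initial matching. This yields a maximal domain of school-by-school constraints, which \citet{kawase26} extends to weak preferences. Our Theorem~\ref{thm:open} and Step~3 in the proof of Theorem~\ref{thm:linear} use their idea of letting students compete for a seat outside the constrained school. Our results differ in that the constraints link many schools. Moreover, Theorems~\ref{thm:district} and~\ref{thm:enrollment} apply to a given goal with a given population, and they require neither an unregulated school nor an outside option.

Our impossibility arguments rely on students who truncate their preferences, as in \citet{sonmez99} and Example~4 of HKY. Conditions resembling the hierarchy in Theorem~\ref{thm:linear} characterize the implementability of random assignments \citep{bckm13} and the compatibility of stability with strategy-proofness \citep{kk18}. The rule that we add to top trading cycles in Theorem~\ref{thm:delete} is a simple case of the local priority mechanisms of \citet{ra23}. Finally, \citet{cs02} prove NP-hardness for a different design problem, in which the type spaces and an objective are part of the input.

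Section~\ref{sec:model} sets out the model, Section~\ref{sec:exact} gives the characterizations, and Section~\ref{sec:beyond} treats goals that are not M-convex. Section~\ref{sec:conclusion} states what remains open. Proofs not given in the text are in the Appendix.

\section{Model}\label{sec:model}

\subsection{Preliminary Definitions}
Let $\S$, $\C$, $\D$, and $\T$ be finite sets of students, schools, districts, and types. The districts partition the schools. There are $n$ students, of whom $k^t$ have type $t$. School $c$ has capacity $q_c$. Each student may have any strict preference over schools.

A \df{matching} $X$ assigns a school $X_s$ to each student $s$; we impose capacities separately. There is an \df{initial matching} $\tilde X$.\footnote{HKY allow a student to be unmatched but make this her worst outcome, so individual rationality rules it out. Home districts play no role below. A student's home district can be taken to be that of her initial school.}

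A \df{distribution} is a vector $\xi\in\mathbb Z_+^{\C\times\T}$. We write $\xi(X)$ for the distribution whose entry $\xi^t_c(X)$ counts the type-$t$ students at school $c$ in $X$. For a district $d$, let $\xi_d^t$ be the sum of $\xi_c^t$ over its schools. The \df{enrollment} of a school or district is its total number of students. A distribution is \df{attainable} if $\sum_c\xi^t_c=k^t$ for all $t$. Let
\[
\Xi^0=\Big\{\xi \;\Big|\; \sum_{c,t}\xi_c^t=n \text{ and } \sum_t\xi_c^t\le q_c \text{ for all } c\Big\}.
\]

We write $\chi_p$ for the unit vector of coordinate $p$, $|u|$ for the sum of the absolute values of the entries of $u$, and $u^+$ for the positive part of $u$. Distances are measured by $|u-v|$. A vector is \df{between} $u$ and $v$ if it is weakly between them in every coordinate.

\subsection{Policy Goals and Mechanisms}
A \df{policy goal} is a set $\Xi$ of distributions. A matching $X$ is \df{admissible} if $\xi(X)\in\Xi\cap\Xi^0$. Two goals are \df{equivalent} if they contain the same attainable distributions. Equivalent goals have the same admissible matchings.

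A mechanism maps preference profiles to matchings. It is \df{desirable} if, at every profile,
\begin{itemize}
\item its outcome is admissible;
\item no admissible matching Pareto dominates the outcome (\df{constrained efficiency});
\item every student weakly prefers her assignment to her initial school (\df{individual rationality}); and
\item no student gains by misreporting her preference (\df{strategy-proofness}).
\end{itemize}

\begin{definition}
A policy goal is \df{implementable} at given capacities if a desirable mechanism exists for every admissible initial matching.
\end{definition}

\subsection{M-convexity}
A set $K$ of integer vectors is \df{M-convex} if, for all $u,v\in K$ and every $p$ with $v_p>u_p$, there is $p'$ with $u_{p'}>v_{p'}$ such that $u+\chi_p-\chi_{p'}\in K$ and $v-\chi_p+\chi_{p'}\in K$. A family of sets is a \df{hierarchy} if any two members are nested or disjoint. We use two standard facts \citep[Theorem~4.3 and Section~6.3]{murota03}.
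\begin{itemize}
\item[(M1)] The definition is unchanged if only $u+\chi_p-\chi_{p'}\in K$ is required.
\item[(M2)] The nonnegative integer vectors with a given total, whose sums over the members of a hierarchy obey given floors and ceilings, form an M-convex set.
\end{itemize}

The following is Theorem~5 of HKY.

\begin{hky}
If $\Xi\cap\Xi^0$ is M-convex and the initial matching is admissible, then a version of the top trading cycles mechanism (TTC) is desirable.
\end{hky}

\section{Achieving Policy Goals from Every Initial Matching}\label{sec:exact}

All of our necessity results come from one obstruction. Given $\tilde X$ and matchings $X$ and $Y$, a \df{mixture} is a matching $Z$ with $Z_s\in\{\tilde X_s,X_s,Y_s\}$ for every $s$.

\begin{definition}
Admissible matchings $X$ and $Y$ form a \df{deadlock} between two students $i$ and $j$ if
\begin{enumerate}[(i)]
\item $X_s=Y_s$ for $s\neq i,j$, while $\tilde X_s$, $X_s$, and $Y_s$ are distinct for $s=i,j$; and
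\item in every admissible mixture $Z$, $Z_i=X_i$ implies $Z_j=X_j$, and $Z_j=Y_j$ implies $Z_i=Y_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:deadlock}
If there is a deadlock, then no mechanism is desirable.
\end{lemma}

\begin{proof}
Suppose that a desirable mechanism exists. Let the ranking of $i$ begin with $X_i,Y_i,\tilde X_i$ and that of $j$ with $Y_j,X_j,\tilde X_j$. Let every other student $s$ rank $X_s$ first and $\tilde X_s$, if different, second.

Suppose that $i$ instead reports a ranking that begins with $X_i,\tilde X_i$. The outcome is an admissible mixture $Z$ with $Z_i\neq Y_i$, so $Z_j\neq Y_j$. Everyone weakly prefers $X$ to $Z$, and efficiency gives $Z=X$. By strategy-proofness, $i$ also receives $X_i$ at the original profile. Symmetrically, $j$ receives $Y_j$ there. This contradicts (ii).
\end{proof}

In most applications, $X_i=e$, $X_j=e'$, and $Y$ is obtained from $X$ by exchanging the schools of $i$ and $j$. We then call the deadlock a \df{contest for $e$}. Condition (ii) says that, in an admissible mixture, if one of the two students attends $e$, then the other attends $e'$.

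\begin{example}\label{ex:four}
District $d_1$ has schools $c_1$ and $c_2$, district $d_2$ has schools $c_3$ and $c_4$, and every capacity is one. Student $s_r$ initially attends $c_r$, for $r=1,\dots,4$. Students $s_1$ and $s_3$ have type $t_1$, and the others have type $t_2$. The goal is that $d_1$ enroll exactly one type-$t_1$ student.

Let $X$ assign $s_1,s_2,s_3,s_4$ to $c_4,c_3,c_1,c_2$, respectively, and let $Y$ exchange the schools of $s_3$ and $s_4$. If $s_3$ or $s_4$ attends $c_1$ in an admissible mixture, then $s_1$ attends $c_4$. The capacity of $c_4$ then forces $s_4$ into $d_1$, and the goal forces $s_3$ into $d_1$. So there is a contest for $c_1$, and no mechanism is desirable. \qed
\end{example}

\subsection{District-level Goals}
A goal is \df{district-level} if whether it contains $\xi$ depends only on $(\xi_d^t)_{d,t}$. It is \df{inclusive} if it contains at least one attainable distribution with $\xi^t_d\ge1$ for all $d$ and $t$. We assume nothing else about its shape.

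\begin{theorem}\label{thm:district}
Suppose that every district has at least two schools, and let $\Xi$ be an inclusive district-level goal. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Xi$ is implementable at all capacities.
\item $\Xi$ is implementable at some capacities under which every district has one school of capacity one and another of capacity at least $n$.
\item $\Xi$ is equivalent to $\{\xi\mid(\sum_t\xi^t_d)_{d\in\D}\in M\}$ for an M-convex set $M\subseteq\mathbb Z_+^{\D}$.
\item $\Xi$ is equivalent to a goal $\Xi'$ such that $\Xi'\cap\Xi^0$ is M-convex at all capacities.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (d) is the converse of the HKY Theorem for these goals. Condition (c) lists the implementable goals, and (b) shows that a single vector of capacities detects all the others. Balanced exchange, which fixes the enrollment of each district, is the case in which $M$ has one element.

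The proof starts at a distribution in which every district enrolls every type. There, any cycle of transfers can be offset by a reverse cycle of students of the same types. Unless the first cycle is permitted by itself, two students who enter the same district are in a contest. Hence all compositions with the given enrollments are permitted. We then extend this conclusion to other enrollments, one transfer at a time.

\begin{corollary}
Suppose that the assumptions of Theorem~\ref{thm:district} hold and that capacities are as in (b). If $\Xi$ permits one attainable distribution and forbids another with the same district enrollments, then $\Xi$ is not implementable.
\end{corollary}

The corollary covers type-specific floors and ceilings on districts, as well as the bounds on differences in type shares that HKY call $\alpha$-diversity, whenever these goals are inclusive and restrict composition.

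Neither assumption of the theorem can be dropped. If each district has one school, type-specific ceilings on districts are implementable by (M2) and the HKY Theorem. For the same reason, so is the non-inclusive goal that confines each type to its own district.

\subsection{Enrollment Goals}
An \df{enrollment goal} is one that depends only on the enrollments of the schools. With one type, as in \citet{sty18}, every goal has this form. Let $B\subseteq\mathbb Z_+^{\C}$ be the set of enrollment vectors of admissible matchings. A \df{gap} is a pair of vectors $u$ and $u+m(\chi_b-\chi_a)$ in $B$, with $a\neq b$ and $m\ge2$, such that no other vector of $B$ is between them. A goal defined by linear inequalities on enrollments has no gaps.

\begin{theorem}\label{thm:enrollment}
Let $\Xi$ be an enrollment goal, and fix the capacities $q$.
\begin{enumerate}[(a)]
\item If there are no gaps, then $\Xi$ is implementable at $q$ if, and only if, $\Xi\cap\Xi^0$ is M-convex.
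\item If no two schools can together seat all students, then $\Xi$ is implementable at every $q'\le q$ if, and only if, $\Xi\cap\Xi^0$ is M-convex.
\end{enumerate}
\end{theorem}

In part (a), the students, schools, and capacities are all fixed. Part (b) places no restriction on the enrollment goal, but it allows capacities to fall.

\subsection{Linear Goals}
We now let constraints depend on both schools and types. Let $\W\subseteq\mathbb R^{\C\times\T}$ be a finite set of weight vectors. A \df{$\W$-goal} places a lower and an upper bound, either of which may be infinite, on $w\cdot\xi$ for each $w\in\W$. Vectors $w$ and $w'$ are \df{similar} if there are numbers $\alpha\neq0$ and $(\beta^t)_{t\in\T}$ such that $(w')^t_c=\alpha w^t_c+\beta^t$ for all $c$ and $t$. Similar vectors generate the same goals, up to equivalence.

\begin{theorem}\label{thm:linear}
Suppose that there are at least three schools. The following are equivalent.
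\begin{enumerate}[(a)]
\item Every $\W$-goal is implementable, for all capacities and all numbers $k^t\ge0$ of students.
\item Each $w\in\W$ is similar to the indicator vector of a set $H_w\subseteq\C\times\T$, where the sets $H_w$ and the sets $\{c\}\times\T$, $c\in\C$, together form a hierarchy.
\end{enumerate}
\end{theorem}

In words, a policymaker can freely bound the enrollments of a hierarchy of groups of schools and, within each school, the sizes of a hierarchy of groups of types. Every other family of linear constraints fails for some bounds. This includes constraints that give two types different positive weights at a school and constraints that compare the numbers of two types there.

\subsection{Arbitrary Goals}
Finally, let $\Xi$ be any goal. Define the \df{open market} by adding a district with two schools, one of capacity one and one that can seat everybody, and by enlarging the population to at least $2n$ students of each type. The goal in the open market is that the distribution at the original schools belong to the original set $\Xi\cap\Xi^0$. Thus the original schools still serve $n$ students, and the composition of the new district is unregulated.

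\begin{theorem}\label{thm:open}
The goal in the open market is implementable if, and only if, $\Xi\cap\Xi^0$ is M-convex.
\end{theorem}

\section{Achieving Policy Goals without M-convexity}\label{sec:beyond}

We now fix the market and the initial matching. Let $\Xi\cap\Xi^0$ be M-convex, and suppose that the policymaker also wishes to avoid a set $E$ of attainable distributions. A matching is \df{excluded} if its distribution is in $E$. Two matchings are \df{$s$-neighbors} if they agree for all students other than $s$. The set $E$ is \df{interior} if, for every $s$, every $s$-neighbor of an excluded matching is admissible under $\Xi$.

\begin{definition}
A \df{concession rule} names a student $\ell(X)$ at every excluded matching $X$ so that
\begin{enumerate}[(i)]
\item $\ell(Y)=\ell(X)$ for every excluded $\ell(X)$-neighbor $Y$ of $X$, and
\item student $\ell(X)$ does not attend her initial school in $X$.
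\end{enumerate}
\end{definition}

\noindent\textbf{TTC with Concessions.} Let $F$ be the matching that gives every student her first choice. If $F$ is not excluded, run TTC for $\Xi\cap\Xi^0$. Otherwise, let $s=\ell(F)$, and choose the non-excluded $s$-neighbor of $F$ that $s$ likes best.

\begin{theorem}\label{thm:delete}
Suppose that $\Xi\cap\Xi^0$ is M-convex, that the initial matching is admissible under $\Xi\setminus E$, and that $E$ is interior and has a concession rule. Then TTC with concessions is desirable for the goal $\Xi\setminus E$.
\end{theorem}

The HKY Theorem is the case $E=\emptyset$. Suppose next that no move of a single student leads from one distribution of $E$ to another. Then condition (i) is vacuous, and we can name any student who is away from her initial school.

\begin{corollary}\label{cor:isolated}
If $\Xi\cap\Xi^0$ is M-convex, $E$ is interior, and no move of a single student leads from one distribution of $E$ to another, then $\Xi\setminus E$ is implementable.
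\end{corollary}

With one type, deleting a single interior distribution that uses at least two schools creates a gap, so the resulting set is not M-convex. Hence Theorem~\ref{thm:delete} is strictly more general than the HKY Theorem, and the assumption on gaps in Theorem~\ref{thm:enrollment}(a) is needed.

M-convexity can be checked in polynomial time from a list of the distributions in $\Xi\cap\Xi^0$. Unless $\mathrm P=\mathrm{NP}$, no necessary and sufficient condition for a single problem shares this feature.

\begin{theorem}\label{thm:hard}
Given a list of the distributions in $\Xi\cap\Xi^0$ and an admissible initial matching, it is NP-hard to decide whether a desirable mechanism exists. This holds even with three students who have the same type and the same initial school.
\end{theorem}

In the proof, the goal forbids certain triples of schools. When the students' first choices form such a triple, one of them must give way. Efficiency and strategy-proofness tie these decisions together across overlapping triples, and we use the ties to encode a satisfiability problem.

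\section{Conclusion}\label{sec:conclusion}

For the classes of goals in Section~\ref{sec:exact}, no mechanism achieves more than TTC does once the goal is written in a suitable equivalent form. In particular, a policymaker who wants to regulate the composition of districts must move the constraints to the school level or relax one of the other requirements.

We have not characterized the implementable goals among all goals in a fixed market. Corollary~\ref{cor:isolated} shows that they form a strictly larger class than the M-convex ones. Theorem~\ref{thm:hard} concerns one initial matching, and we do not know whether the problem stays NP-hard when a mechanism is required for every initial matching.

\appendix

\section{Omitted Proofs}

When we construct a contest, we describe only $\tilde X$ and $X$; the matching $Y$ exchanges the schools of $i$ and $j$ in $X$. Students who are not mentioned stay at their initial schools. We begin with a routine lemma.

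\begin{lemma}\label{lem:lift}
Partition the schools into groups, and let $M$ be an M-convex set of vectors indexed by the groups. The set $K$ of distributions in $\Xi^0$ whose vector of group enrollments lies in $M$ is M-convex.
\end{lemma}

\begin{proof}
Let $u,v\in K$ and $v^t_c>u^t_c$. Call a school-type pair $p'$ a surplus pair if $u_{p'}>v_{p'}$. By (M1), we need a surplus pair $p'$ with $u+\chi_{c,t}-\chi_{p'}\in K$. If there is a surplus pair at $c$, it works. Otherwise, $c$ enrolls fewer students in $u$ than in $v$, so it has a vacant seat in $u$. Then any surplus pair in the group of $c$ works. If there is none, this group enrolls fewer students in $u$ than in $v$. By M-convexity, there is a group that enrolls more in $u$ than in $v$ and can give up one student to the group of $c$ without leaving $M$. Any surplus pair in that group works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:district}]
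Lemma~\ref{lem:lift} shows that (c) implies (d), the HKY Theorem shows that (d) implies (a), and (a) clearly implies (b). Assume (b). By Lemma~\ref{lem:deadlock}, there is no contest at any admissible initial matching.

Let $\sigma_d$ and $\lambda_d$ be the small and the large school of district $d$ given by (b). Unless we say otherwise, a student in district $d$ attends $\lambda_d$. A \emph{placement} assigns each student to a district, and it is \emph{allowed} if it satisfies $\Xi$. Let $M$ be the set of district enrollment vectors of allowed placements. Call $v\in M$ \emph{full} if every placement with enrollments $v$ is allowed. To obtain (c), we show that every vector of $M$ is full and that $M$ is M-convex.

\medskip\noindent\textbf{Step 1.} \emph{Let $f$ be an allowed placement, and let students $s_1,\dots,s_m$ be in distinct districts $d_1,\dots,d_m$ at $f$, where $m\ge2$ and indices are cyclic. Let $f'$ result from moving each $s_r$ to $d_{r+1}$. If an allowed placement can be obtained from $f'$ by moving some other students into districts among $d_1,\dots,d_m$, then $f'$ is allowed.}

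Choose such an allowed placement $g$ with as few other movers as possible. Suppose that there is one, say $i$. After rotating the indices, $i$ moves to $d_1$. Let $j=s_m$. Let $\tilde X$ have placement $f$, with each $s_r$ at $\sigma_{d_r}$. Let $X$ have placement $g$, with $s_r$ at $\sigma_{d_{r+1}}$ for $r<m$, $i$ at $\sigma_{d_1}$, and $j$ at $\lambda_{d_1}$. Then $Y$ also has placement $g$.

Consider an admissible mixture in which $i$ or $j$ attends $\sigma_{d_1}$. The unit capacities force $s_1,s_2,\dots,s_m$ to move, one after another. By the choice of $g$, all of the other movers have moved as well. So both $i$ and $j$ are in $d_1$, and one of them attends $\lambda_{d_1}$. This is a contest, a contradiction. Hence $g=f'$.

\medskip\noindent\textbf{Step 2.} \emph{Some full vector $v^0$ has only positive entries.}

Describe the composition of a placement by the matrix $\gamma=(\gamma^t_d)$ of its type counts. By inclusiveness, some allowed matrix has only positive entries. Let $v^0$ be its enrollment vector, and let $\hat\gamma$ be the matrix of any placement with enrollments $v^0$. Consider the allowed matrices $\gamma$ with enrollments $v^0$ such that
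\begin{equation}\label{eq:positive}
\gamma^t_d<\hat\gamma^t_d \quad\text{implies}\quad \gamma^t_d\ge1 .
\end{equation}
There is at least one. Choose one closest to $\hat\gamma$, and suppose that $\gamma\neq\hat\gamma$.

The rows and columns of $\gamma-\hat\gamma$ sum to zero. Following positive and negative entries alternately, we therefore find distinct districts $d_1,\dots,d_m$ and distinct types $t_1,\dots,t_m$, with $m\ge2$, such that
\[
\gamma^{t_r}_{d_r}>\hat\gamma^{t_r}_{d_r}\quad\text{and}\quad\gamma^{t_r}_{d_{r+1}}<\hat\gamma^{t_r}_{d_{r+1}}\qquad\text{for all } r.
\]
In a placement with matrix $\gamma$, choose type-$t_r$ students $s_r$ in $d_r$ and $s'_r$ in $d_{r+1}$. The latter exists by \eqref{eq:positive}. Exchanging $s_r$ with $s'_r$ for every $r$ leaves $\gamma$ unchanged, so the result is allowed. By Step~1, it is also allowed to move only $s_1,\dots,s_m$. The resulting matrix has enrollments $v^0$, satisfies \eqref{eq:positive}, and is closer to $\hat\gamma$. This is a contradiction, so $\hat\gamma$ is allowed.

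\medskip\noindent\textbf{Step 3.} \emph{Let $u\in M$, let $v$ be full, and suppose that $v_b>u_b$ and $|u-v|\ge4$. Then some $w\in M$ between $u$ and $v$ satisfies $w_b>u_b$ and $w\neq v$.}

Let $\tilde X$ have an allowed placement with enrollments $u$. We can reach $v$ by moving $|u-v|/2\ge2$ students from districts where $u$ exceeds $v$ to districts where $v$ exceeds $u$. Let $i$ be a mover whose destination is $b$, and let $j$ be another mover, with destination $b'$ (possibly $b'=b$). Let $X$ carry out these moves, with $i$ at $\sigma_b$ and $j$ at $\lambda_{b'}$. Since $v$ is full, $X$ and $Y$ are admissible.

Because there is no contest, some admissible mixture has one of $i$ and $j$ at $\sigma_b$ and the other away from $\lambda_{b'}$. As $\sigma_b$ has one seat, the other is at her initial school. The enrollment vector of this mixture is the required $w$.

\medskip\noindent\textbf{Step 4.} \emph{If $v$ is full, $v_b\ge1$, $a\neq b$, and $u=v-\chi_a+\chi_b\in M$, then $u$ is full.}

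Take any allowed placement with enrollments $u$, a student $i$ in $b$, and a student $l$ in a district $d\neq b$. Suppose that exchanging $i$ and $l$ is not allowed. Since $u_b\ge2$, there is another student $j$ in $b$. Let $\tilde X$ have the given placement, with $i$ at $\sigma_b$ and $l$ at $\sigma_d$. Let $X$ move $l$ to $\sigma_b$, $i$ to $\sigma_d$, and $j$ to $\lambda_a$. Both $X$ and $Y$ have enrollments $v$, so they are admissible.

Consider an admissible mixture in which $i$ or $j$ attends $\sigma_d$. Then $l$ attends $\sigma_b$, so $i$ has moved. If $j$ attends $\sigma_d$, it follows that $i$ attends $\lambda_a$. If $i$ attends $\sigma_d$, then $j$ has moved too, because exchanging only $i$ and $l$ is not allowed; so $j$ attends $\lambda_a$. This is a contest, a contradiction.

Thus, at enrollments $u$, an exchange involving a student in $b$ always leads from an allowed placement to another. An exchange of two students outside $b$ is a sequence of three such exchanges. Since exchanges connect all placements with enrollments $u$, the vector $u$ is full.

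\medskip\noindent\textbf{Step 5.} \emph{Every $u\in M$ is full.}

Among the full vectors between $v^0$ and $u$, let $v$ be closest to $u$, and suppose that $v\neq u$. Among the vectors of $M\setminus\{v\}$ between $v$ and $u$, let $w$ be closest to $v$. Step~3, applied to $w$ and $v$, shows that $|w-v|=2$. So $w=v-\chi_a+\chi_b$ with $v_b<u_b$. As $v$ is between $v^0$ and $u$, we have $v_b\ge v^0_b\ge1$. By Step~4, $w$ is full, which contradicts the choice of $v$.

\medskip\noindent\textbf{Step 6.} \emph{$M$ is M-convex.}

Let $u,v\in M$ and $v_b>u_b$. Among the vectors $w\in M$ between $u$ and $v$ with $w_b>u_b$, choose one closest to $u$. It is full by Step~5, so Step~3 gives $|w-u|=2$. Hence $w=u+\chi_b-\chi_a$ for some $a$ with $u_a>v_a$, and (M1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enrollment}]
Suppose that $\Xi\cap\Xi^0$ is M-convex. Its elements that involve only one fixed type form an M-convex set, which is a copy of $B$. Conversely, if $B$ is M-convex, then Lemma~\ref{lem:lift}, with each school as a group, shows that $\Xi\cap\Xi^0$ is M-convex at every $q'\le q$. The ``if'' parts now follow from the HKY Theorem. For the ``only if'' parts, it suffices to show that $B$ is M-convex.

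\medskip\noindent\textbf{Part (a).} Let $u,v\in B$ and $v_b>u_b$. The set
\[
W=\{w\in B\mid w_b>u_b \text{ and } (u-w)^+\le(u-v)^+\}
\]
contains $v$. Choose $w\in W$ to minimize $m=|(u-w)^+|$ and, subject to this, to maximize $w_b$. We claim that
\begin{equation}\label{eq:block}
(w-u)^+=m\chi_b .
\end{equation}
Otherwise, $w_{b'}>u_{b'}$ for some $b'\neq b$. Let $\tilde X$ have enrollments $u$. Let $X$ reach $w$ by moving $m$ students, with $i$ moving to $b$ and $j$ to $b'$. No school both sends and receives a mover. Hence an admissible mixture with $i$ or $j$ at $b$ has enrollments $w'\in W$, and $|(u-w')^+|$ is its number of movers. By the minimality of $m$, all $m$ students have moved. By the maximality of $w_b$, students $i$ and $j$ are not both at $b$. So there is a contest for $b$, and this contradiction proves \eqref{eq:block}.

Choose $a$ with $u_a>w_a$, and suppose that $m\ge2$. Apply the claim with $(w,u,a)$ in place of $(u,v,b)$. In view of \eqref{eq:block}, it gives $w+m'(\chi_a-\chi_b)\in B$ for some $m'\ge1$. As there are no gaps, $w+\chi_a-\chi_b\in B$. This vector belongs to $W$, which contradicts the minimality of $m$. Therefore $w=u+\chi_b-\chi_a$, where $u_a>v_a$, and (M1) applies.

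\medskip\noindent\textbf{Part (b).} By part (a), it suffices to rule out gaps. Suppose that $u$ and $u+m(\chi_b-\chi_a)$ form one. Since $a$ and $b$ cannot seat all students, some third school $e$ has $u_e\ge1$. Lower its capacity to $u_e$. Let $\tilde X$ have enrollments $u$. Choose a student $l$ at $e$ and $m$ students at $a$, two of whom are $i$ and $j$. Let $X$ move $i$ to $e$ and all of the other chosen students, including $l$, to $b$. Then $X$ and $Y$ have enrollments $u+m(\chi_b-\chi_a)$.

In an admissible mixture with $i$ or $j$ at $e$, student $l$ has moved and only one of $i$ and $j$ is at $e$. The enrollments are then $u+m'(\chi_b-\chi_a)$, where $m'\ge1$ is the number of students who have left $a$. The gap forces $m'=m$. So there is a contest for $e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Under (b), every $\W$-goal is equivalent to one that places floors and ceilings on the sets $H_w$. Then (M2) and the HKY Theorem give (a).

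Now assume (a), and fix $w\in\W$. We may replace $w$ by any similar vector. Capacities that we do not specify are large enough to seat everyone.

\medskip\noindent\textbf{Step 1.} \emph{For each $t$, the numbers $w^t_c$ take at most two values.}

Suppose that $w^t_a<w^t_b<w^t_c$. Take two students of type $t$, and require $w\cdot\xi$ to be weakly between $2w^t_b$ and $w^t_a+w^t_c$. The enrollments $2\chi_b$ and $\chi_a+\chi_c$ are permitted, but $\chi_a+\chi_b$ is not. So the set of permitted enrollments is not M-convex, which contradicts Theorem~\ref{thm:enrollment}(a).

Call $t$ \emph{active} if two values occur. We may assume that $w$ vanishes on inactive types. For an active type $t$, we may assume that $w^t_c$ equals some $g_t>0$ on a nonempty proper subset $U_t$ of $\C$ and zero elsewhere. Passing to $-w$ and renormalizing replaces every $U_t$ by its complement.

\medskip\noindent\textbf{Step 2.} \emph{All active types have the same set $U_t$.}

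Suppose that $t$ and $t'$ are active and $c\in U_t\setminus U_{t'}$. Take one student $i$ of type $t$ and one student $j$ of type $t'$, and write matchings as pairs $(X_i,X_j)$. The bound $w\cdot\xi\le\max\{g_t,g_{t'}\}$ forbids exactly the pairs in $U_t\times U_{t'}$. We claim that
\begin{equation}\label{eq:either}
U_t=\{c\}\quad\text{or}\quad U_{t'}=\C\setminus\{c\}.
\end{equation}
Otherwise, choose $a\in U_t\setminus\{c\}$, $a'\notin U_t$, $b\in U_{t'}$, and $b'\notin U_{t'}\cup\{c\}$. With $q_c=1$ and $\tilde X=(a,c)$, the matchings $X=(c,b')$ and $Y=(a',b)$ form a deadlock. Indeed, if $i$ attends $c$, then $j$ can attend neither $c$ nor $b$; and if $j$ attends $b$, then $i$ can attend neither $a$ nor $c$.

Passing to $-w$ and interchanging the two types if necessary, we may assume that $U_t=\{c\}$. Choose $c'\in U_{t'}$. Since $|\C|\ge3$, applying \eqref{eq:either} to $c'$ with the types interchanged gives $U_{t'}=\{c'\}$. Let $e$ be a third school. With $q_c=q_{c'}=1$ and $\tilde X=(c',c)$, the matchings $X=(c,e)$ and $Y=(e,c')$ form a deadlock, because $(c,c)$, $(c,c')$, and $(c',c')$ are all inadmissible. This is a contradiction. Write $U$ for the common set.

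\medskip\noindent\textbf{Step 3.} \emph{All active types have the same weight $g_t$.}

We first rule out the following configuration. There are three students $i,j,l$ and three schools $c,e,e'$, and, among matchings to these schools, the goal forbids exactly those in which $l$ shares $c$ with another student. In this configuration, let $q_e=1$. Let $i$ and $j$ initially attend $c$, and let $l$ attend $e$. Let $X$ move $i$ to $e$, $j$ to $e'$, and $l$ to $c$. If $i$ or $j$ attends $e$ in an admissible mixture, then $l$ attends $c$, so both $i$ and $j$ have left $c$. This is a contest for $e$.

Now suppose that $g_t>g_{t'}$. Passing to $-w$ if necessary, choose $c\in U$ and distinct $e,e'\notin U$. Give $l$ type $t$, and give $i$ and $j$ type $t'$. The bound $w\cdot\xi\le\max\{g_t,2g_{t'}\}$ produces the configuration just ruled out.

\medskip\noindent\textbf{Step 4.} \emph{The vector $w$ is similar to the indicator of a set of the form $U\times\T$ or $\{c\}\times T'$.}

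If no type is active, take $U=\emptyset$. Otherwise, by Steps 1--3, $w$ is similar to the indicator of $U\times T'$, where $T'$ is the set of active types. It is also similar to the indicator of $(\C\setminus U)\times T'$. We are done unless $T'\neq\T$ and both $U$ and $\C\setminus U$ contain at least two schools. In that case, the goal $w\cdot\xi=1$ reproduces Example~\ref{ex:four}, with $c_1,c_2\in U$, $c_3,c_4\notin U$, $t_1\in T'$, and $t_2\notin T'$.

\medskip\noindent\textbf{Step 5.} \emph{The sets can be chosen to form a hierarchy.}

Fix a school $c_0$. Taking complements if necessary, choose every set of the form $U\times\T$ so that $c_0\notin U$. Two of our sets can then fail to be nested or disjoint in only two ways.

First, they may be $U\times\T$ and $U'\times\T$, with $a\in U\cap U'$, $b\in U\setminus U'$, and $b'\in U'\setminus U$. Take two students of one type, and require exactly one student in $U$ and exactly one in $U'$. The enrollments $\chi_a+\chi_{c_0}$ and $\chi_b+\chi_{b'}$ are permitted, while $\chi_a+\chi_b$ and $\chi_a+\chi_{b'}$ are not. This contradicts Theorem~\ref{thm:enrollment}(a).

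Second, they may be $\{c\}\times T'$ and $\{c\}\times T''$. Give $i$, $j$, and $l$ types in $T'\setminus T''$, $T''\setminus T'$, and $T'\cap T''$, respectively. A ceiling of one on each of the two sets produces the configuration ruled out in Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $K=\Xi\cap\Xi^0$ in the original market. The corresponding set in the open market is the product of $K$ and the set of distributions at the new schools that have the right total and respect capacities. The second factor is M-convex by (M2), and a product of M-convex sets is M-convex. So the HKY Theorem gives the ``if'' part.

Conversely, suppose that the goal is implementable. Let $u,v\in K$ and $v^t_c>u^t_c$. Among the distributions $w\in K$ between $u$ and $v$ with $w^t_c>u^t_c$, choose one closest to $u$. By (M1), it suffices to show that $m=|w-u|/2$ equals one.

Suppose that $m\ge2$. Let $\tilde X$ have distribution $u$ at the original schools. At least $n$ students of each type remain. Put one type-$t$ student $l$ at the small new school and the rest at the large one. Let $X$ reach $w$ by moving $m$ students out of the original schools and $m$ others in, with $l$ moving to $c$. One departing student $i$ goes to the small new school. The other departing students, one of whom is $j$, go to the large one.

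In an admissible mixture with $i$ or $j$ at the small school, $l$ has moved to $c$. The distribution at the original schools is then between $u$ and $w$ and exceeds $u$ at $(c,t)$, so it equals $w$. Hence both $i$ and $j$ have moved. This is a contest, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
If the outcome of TTC is excluded, then any one student can be moved to her first choice within $\Xi\cap\Xi^0$, because $E$ is interior. By efficiency, that outcome is $F$. So if $F$ is not excluded, the outcome of TTC is admissible under $\Xi\setminus E$. It is individually rational, and it remains constrained efficient under the smaller goal.

Suppose that $F$ is excluded, and let $s=\ell(F)$. By properties (i) and (ii) of a concession rule, the $s$-neighbor of $F$ in which $s$ attends her initial school is not excluded. So the outcome is well defined and individually rational, and it is admissible because $E$ is interior. It is constrained efficient because all other students have their first choices and $s$ has her best school given theirs.

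For strategy-proofness, let a student $s$ misreport, so that $F$ changes to an $s$-neighbor $F'$. If neither matching is excluded, she does not gain because TTC is strategy-proof. If only $F'$ is excluded, then $F$ is admissible, so she already receives her first choice. If $F$ is excluded, she can gain only if $s=\ell(F)$. In that case, either $F'$ is not excluded and is the outcome, or it is excluded and $\ell(F')=s$. Either way, the outcome is a non-excluded $s$-neighbor of $F$, and truthful reporting gives her the best of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from one-in-three satisfiability without negations, which is NP-complete \citep[Problem LO4]{gj79}. An instance is a list of clauses, each consisting of three variables. The question is whether some truth assignment makes exactly one variable in every clause true.

\medskip\noindent\textbf{Construction.} There are three students, numbered $1,2,3$, of one type. Every capacity is three. All students initially attend a school $h$. There is another special school $o$, and each remaining school has a color in $\{1,2,3\}$.

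For each variable, create a pair of schools with colors $1$ and $2$. For each clause, create a triple of schools with one of each color, and associate the three pairs in this triple with the three variables of the clause. For each occurrence of a variable in a clause, form a sequence of schools $c_1,\dots,c_{m+2}$ such that
\begin{itemize}
\item $c_r$ has color $r$ modulo $3$;
\item $\{c_1,c_2\}$ is the variable's pair, and $\{c_{m+1},c_{m+2}\}$ is the associated pair of the clause; and
\item $c_3,\dots,c_m$ are new schools used only in this sequence.
\end{itemize}
The colors can always be matched with some $m\in\{4,6,8\}$.

The \emph{main triples} are the clause triples and the triples $\{c_r,c_{r+1},c_{r+2}\}$ of each sequence. The \emph{skip pairs} are the pairs $\{c_r,c_{r+2}\}$. The goal forbids the students to occupy a main triple, or a skip pair together with $h$. It permits everything else, so it can be listed in polynomial time. In particular, every matching with a student at $o$ is admissible.

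A \emph{selection} is a set of pairs that contains exactly one pair from each main triple and contains no skip pair. In a selection, the pairs $\{c_r,c_{r+1}\}$ of a sequence are alternately selected and unselected. Since $m$ is even, the first is selected if, and only if, the last is. So the selected variable pairs solve the instance. Conversely, a solution extends to a selection by alternating along each sequence. No conflict arises, because every pair in a triple of a sequence, except the two end pairs, contains a school used only in that sequence. It remains to show that a desirable mechanism exists if, and only if, a selection does.

\medskip\noindent\textbf{The ``if'' direction.} Apply Theorem~\ref{thm:delete} with $\Xi$ unrestricted and $E$ the set of forbidden distributions, which is interior. At a main triple, name the student whose school is outside the selected pair. If she moves and the matching is still excluded, it is a main triple with the same selected pair, since that pair is not a skip pair. So she is named again. At a forbidden triple containing $h$, name the higher-numbered of the two students who are not at $h$. If she moves and the matching is still excluded, the same student is alone at $h$, so again she is named. A named student is never at $h$. Thus we have a concession rule.

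\medskip\noindent\textbf{The ``only if'' direction.} Fix a desirable mechanism. For each colored school $c$, fix a ranking $P^c$ that begins with $c,o,h$. By efficiency, a student who reports $P^c$ receives $c$ or $o$.

For a main triple $(a,b,c)$, listed in order of color, consider the profile $(P^a,P^b,P^c)$. At least one student receives $o$, and by efficiency exactly one does. Say that the triple \emph{picks} the pair of schools received by the other two. Suppose that it picks $\{a,b\}$; the other cases are symmetric. Hold the reports $P^a$ and $P^b$ fixed. By strategy-proofness, student $3$ cannot obtain $c$ with any report. Therefore,
\begin{equation}\label{eq:top}
\text{whenever student 3 ranks $c$ first, students 1 and 2 receive $a$ and $b$.}
\end{equation}
Otherwise one of them would be at $o$, and moving student $3$ to $c$ would be an admissible Pareto improvement.

If student $3$ reports a ranking that begins with $c,h$, then by \eqref{eq:top} the outcome is $(a,b,h)$. So $\{a,b\}$ is not a skip pair.

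Now suppose that another main triple $(a,b,c')$ does not pick $\{a,b\}$. Then student $3$ obtains $c'$ by reporting $P^{c'}$. By strategy-proofness, she also obtains $c'$ when her ranking begins with $c,c'$. By \eqref{eq:top}, the outcome is then $(a,b,c')$, which is forbidden. So a pair that is picked by one main triple is picked by every main triple containing it. Hence the picked pairs form a selection.
\end{proof}

\end{document}
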